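\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\ta}{\tilde a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Transport for Critical Random Jacobi Matrices]{Exact Transport Exponents for Critical Random Jacobi Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the transport exponents of random Jacobi matrices whose relative disorder decays at the critical rate $n^{-1/2}$. The results cover Breuer's matrices with growing parameters, the infinite Dumitriu--Edelman model, and the Anderson model with a critically decaying potential. The exponents exist as limits, with no averaging in time. In the pure point regime, moments of the position stay bounded below an explicit order and grow like a power of time above it. This order is set by the extremes of a logarithmically correlated field, and is smaller than the decay of the eigenfunctions suggests. For growing parameters at the spectral transition, the logarithm of the position obeys the arcsine law.
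\end{abstract}

\maketitle

\section{Introduction}

Given real sequences $a(n)\ne0$ and $b(n)$, let $J$ be the Jacobi matrix acting on $\ell^2(\bbN)$ by
\[
(J\psi)(n)=a(n)\psi(n+1)+b(n)\psi(n)+a(n-1)\psi(n-1),
\]
where the last term is absent for $n=1$. Fix $\lambda>0$ and $0\le\eta<1$, put $\sigma=1-\eta$ and $\ta(n)=\lambda n^\eta$, and take
\begin{equation}\label{model}
a(n)=\ta(n)\bigl(1+n^{-1/2}Y(n)\bigr),\qquad b(n)=\ta(n)\,n^{-1/2}X(n).
\end{equation}
We assume the following.
\begin{enumerate}
\item[(i)] The variables $X(n),Y(n)$, $n\ge1$, are independent, and for every $q$ we have $\sup_n\bbE(|X(n)|^q+|Y(n)|^q)<\infty$.
\item[(ii)] For some constants $\delta>0$, $v>0$, $v'\ge0$ and $c_0$,
\begin{align*}
\bbE X(n)&=O(n^{-1/2-\delta}),& \bbE X(n)^2&=v+O(n^{-\delta}),\\
\bbE Y(n)&=c_0n^{-1/2}+O(n^{-1/2-\delta}),& \bbE Y(n)^2&=v'+O(n^{-\delta}).
\end{align*}
\item[(iii)] With probability one, no $a(n)$ vanishes.
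\end{enumerate}
By Carleman's criterion, $J$ is almost surely essentially self-adjoint on the finitely supported sequences. We write $\mu$ for the spectral measure of $\delta_1$.

This paper is about the wave packet $\psi_t=e^{-itJ}f(J)\delta_1$ in two families of such matrices.

\smallskip
\noindent{\bf (G)} \emph{Growing parameters.} Here $0<\eta<1$ and $v'=v/4$. We take $f\equiv1$ and set $\Lambda(E)=\Lambda=v/2$. This contains the critical case of the model of Breuer \cite{B}, with the same $\Lambda$.

\smallskip
\noindent{\bf (S)} \emph{Schr\"odinger operators with a critically decaying potential.} Here $a(n)\equiv1$. We take any nonzero $f\in C_c^\infty((-2,2)\setminus\{0\})$ and set $\Lambda(E)=v/(4-E^2)$ and $\Lambda=\min_{\supp f}\Lambda(E)$.

\smallskip
\noindent Its spreading is measured by
\[
M_p(t)=\sum_nn^p|\psi_t(n)|^2,\qquad P(t,n)=\sum_{x>n}|\psi_t(x)|^2 .
\]

For absolutely continuous distributions, the spectral type was found by Delyon--Simon--Souillard \cite{DSS} and Kiselev--Last--Simon \cite{KLS} in case (S), and by Breuer \cite{B} in case (G). Where $\Lambda(E)\le\sigma$, the measure $\mu$ is singular continuous, of dimension $1-\Lambda(E)/\sigma$. Where $\Lambda(E)>\sigma$ it is pure point, and the squared eigenfunctions decay like $n^{-\Lambda(E)-\eta}$.

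Less is known about the dynamics. In the continuous regime the \emph{time average} of $M_p$ over $[0,T]$ is at least $T^{p/\sigma-\eps}$ \cite{KL,B}. Breuer deduced that a zero-dimensional spectral measure is compatible with arbitrarily fast transport. In case (S), Germinet--Kiselev--Tcheremchantsev \cite{GKT} obtained the time-averaged lower bound $T^{p-\Lambda-\eps}$, so high moments grow even in the pure point regime; see also \cite{BMT}. That point spectrum does not prevent transport was shown in \cite{dRJLS}, and exact time-averaged exponents are known for certain sparse potentials \cite{T} and for random polymers \cite{JS}. For the critical models, to our knowledge, neither the growth rate in the pure point regime nor the order at which the moments become unbounded was known. Our main result gives both.

\begin{theorem}\label{quenched}
In cases {\rm(G)} and {\rm(S)}, let
\[
p_c=\bigl(\sqrt\Lambda-\sqrt\sigma\bigr)_+^2 .
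\]
With probability one, for every $p>0$,
\begin{equation}\label{main}
\lim_{t\to\infty}\frac{\log M_p(t)}{\log t}=\frac{(p-p_c)_+}{\sigma},
\end{equation}
and
\begin{equation}\label{tail}
\lim_{n\to\infty}\frac{\log\sup_tP(t,n)}{\log n}=-p_c .
\end{equation}
In particular, $\sup_tM_p(t)<\infty$ if $p<p_c$, and $M_p(t)\to\infty$ if $p>p_c$.
\end{theorem}

\begin{remark*}
For $\Lambda>\sigma$, the eigenfunctions have finite moments of all orders below $\Lambda-\sigma$, and $p_c<\Lambda-\sigma$. Thus there is a range of $p$ in which every eigenfunction has a finite $p$-th moment while $M_p(t)$ grows like a power of $t$.
\end{remark*}

\begin{remark*}
There is no time average in \eqref{main}, and the distributions may be singular, for instance Bernoulli. We do not decide whether $M_{p_c}$ is bounded. In case (S) we have excluded the band edges, and also the band center, where the growth of solutions is anomalous \cite{KW}.
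\end{remark*}

Averaging over the disorder changes the exponents.

\begin{theorem}\label{annealed}
In cases {\rm(G)} and {\rm(S)}, let $p_a=(\Lambda-\sigma)_+^2/(4\Lambda)$. For every $p>0$,
\[
\lim_{t\to\infty}\frac{\log\bbE M_p(t)}{\log t}=\frac{(p-p_a)_+}{\sigma},
\]
and $\bbE\sup_tM_p(t)<\infty$ if $p<p_a$.
\end{theorem}

Note that $p_a<p_c$ whenever $\Lambda>\sigma$.

Breuer's example of fast transport with a zero-dimensional spectral measure is case (G) with $\Lambda=\sigma$. There the moments grow at the maximal rate. The next theorem shows that only a vanishing part of the wave packet moves that fast, and it locates the rest. Define the probability distribution
\[
\nu_T(n)=\frac2T\int_0^\infty e^{-2t/T}|\psi_t(n)|^2\,dt .
\]

\begin{theorem}\label{arcsine}
In case {\rm(G)} with $\Lambda=\sigma$, for every $\tau\in(0,1)$,
\[
\sum_{n\le T^{\tau/\sigma}}\nu_T(n)\longrightarrow\frac2\pi\arcsin\sqrt\tau
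\]
in probability as $T\to\infty$.
\end{theorem}

We apply these results to the Gaussian $\beta$ ensembles. In the infinite Dumitriu--Edelman matrix \cite{DE,BFS,B} the entries are independent, $b(n)$ is standard Gaussian, and $a(n)^2$ has the Gamma distribution with shape $\beta n/2$ and scale $1$. The eigenvalues of each upper left corner form a Gaussian $\beta$ ensemble. Stirling's formula gives (ii) with $\eta=\frac12$, $\lambda^2=\beta/2$, $v=2/\beta$ and $v'=v/4$. Assumption (i) follows from $|a(n)-\ta(n)|\le|a(n)^2-\ta(n)^2|/\ta(n)$. So this is case (G) with $\Lambda=1/\beta$, and we obtain the following.

\begin{theorem}
For the Dumitriu--Edelman matrix with initial state $\delta_1$, with probability one,
\[
\lim_{t\to\infty}\frac{\log M_p(t)}{\log t}=2(p-p_c)_+,\qquad
p_c=\Bigl(\frac1{\sqrt\beta}-\frac1{\sqrt2}\Bigr)_+^2,
\]
and $M_p$ is bounded for $p<p_c$. For $\beta=2$, the law of $\log n/(2\log T)$ under $\nu_T$ converges in probability to the arcsine law.
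\end{theorem}

Here is the heuristic behind $p_c$. Let $\rho_n(E)$ be the squared Pr\"ufer amplitude. At fixed $E$, $\log\rho_n$ is roughly Gaussian, with mean $\Lambda\log n$ and variance $2\Lambda\log n$. The first $n$ sites distinguish about $n^\sigma$ energies, so the smallest value of $\rho_n$ among them is about $n^{\Lambda-2\sqrt{\Lambda\sigma}}$. A state at such an energy lives at distance $n$ and has spectral weight $(n^\sigma\rho_n)^{-1}=n^{-(\sqrt\Lambda-\sqrt\sigma)^2}$. When $\Lambda>\sigma$, these few states dominate the tail of the wave packet. This is the freezing mechanism of Derrida and Spohn \cite{DS}. For the circular $\beta$ ensemble, the corresponding field has been studied in depth \cite{CMN,CN,LN}.

Theorems \ref{quenched} and \ref{annealed} are proved in the next section. We use the Pr\"ufer variables of \cite{KLS,B} and Carmona's approximation of the spectral measure \cite{C}. The upper bound is a fractional moment estimate. The exceptional energies are found by a second moment argument over finitely many scales, an idea from \cite{K,ABB}. Lower bounds on transport from solutions at real energies go back to \cite{KL,DT,GKT}, where a time average is taken. We avoid it by using finite differences of high order in the energy (Proposition \ref{dyn}). Theorem \ref{arcsine} is proved in Section 3. It rests on the Brownian shape of the logarithm of an eigenfunction, found in a related model by Rifkind and Vir\'ag \cite{RV}, and on the resolvent formula for time averages, used as in \cite{KKL}. The Appendix contains the propagation estimates that we need.

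\section{Proof of Theorems \ref{quenched} and \ref{annealed}}

An integer is \emph{dyadic} if it is a power of $2$. The notation $O(n^{-\infty})$ means $O(n^{-q})$ for every $q$. We write $\bbE_m$ for conditional expectation given the entries $a(n),b(n)$ with $n\le m$.

Let $\Omega(n_1)$ be the event that $|X(n)|,|Y(n)|\le n^{1/4}$ for all $n>n_1$. By (i), its probability is $1-O(n_1^{-\infty})$. A \emph{truncated model} is the law of $J$ conditioned on $\Omega(n_1)$, for a large $n_1$, and on the values of the entries with $n\le n_1$. The remaining variables stay independent. They satisfy (i) and (ii) with constants that depend neither on $n_1$ nor on the initial entries. A statement that holds almost surely, or in probability, in every truncated model holds in the same sense in the original one. We work in a truncated model unless we say otherwise.

Let $u_n(z)$ solve $Ju=zu$ with $u_1=1$. The map $\phi\mapsto\hat\phi=\sum_n\phi(n)u_n$ is unitary from $\ell^2$ onto $L^2(\mu)$. Put $\ta(0)=\lambda$, $w_0=(\sqrt\lambda,0)$ and
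\[
w_n=\bigl(\ta(n)^{1/2}u_{n+1},\ \ta(n)^{-1/2}a(n)u_n\bigr).
\]
Then $w_n=S_nw_{n-1}$, where
\begin{equation}\label{step}
S_n(z)=\begin{pmatrix}\dfrac{z-b(n)}{a(n)}\sqrt{\dfrac{\ta(n)}{\ta(n-1)}}&-\dfrac{\sqrt{\ta(n)\ta(n-1)}}{a(n)}\\[3mm]
\dfrac{a(n)}{\sqrt{\ta(n)\ta(n-1)}}&0\end{pmatrix}
\end{equation}
has determinant $1$. Let $T(x,y)=S_x\cdots S_{y+1}$. For real $|E|<2\ta(n)$, define $k_n\in(0,\pi)$ by $2\cos k_n=E/\ta(n)$, and set
\[
\zeta_n=\frac{w_n^{(1)}-e^{-ik_n}w_n^{(2)}}{\sqrt{\sin k_n}},\qquad\rho_n=|\zeta_n|^2 .
\]
Call $E$ \emph{$m$-admissible} if $|E|\le m^{\eta/2}$ in case (G), or if $E\in\supp f$ in case (S). For such $E$, large $m$ and $n\ge m$, we have $\rho_n\asymp|w_n|^2$.

The following lemma is our main probabilistic tool. Primes refer to a second energy $E'$.

\begin{lemma}\label{moments}
Fix $A\ge1$. There are $m_0$ and $\delta>0$ with the following property. Let $n\ge m\ge\max(m_0,n_1)$, let $|\alpha|,|\alpha'|\le A$, and let $E,E'$ be $m$-admissible. Then
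\begin{equation}\label{one}
\bbE_m\Bigl(\frac{\rho_n}{\rho_m}\Bigr)^\alpha=\Bigl(\frac nm\Bigr)^{\Lambda(E)\alpha(\alpha+1)}\bigl(1+O(m^{-\delta})\bigr).
\end{equation}
Suppose also that $|E-E'|m^\sigma\ge m_0$ and, in case {\rm(S)}, that $EE'>0$. Then, with $\kappa=\Lambda(E)\alpha(\alpha+1)+\Lambda(E')\alpha'(\alpha'+1)$,
\begin{equation}\label{two}
\bbE_m\Bigl[\Bigl(\frac{\rho_n}{\rho_m}\Bigr)^\alpha\Bigl(\frac{\rho'_n}{\rho'_m}\Bigr)^{\alpha'}\Bigr]
=\Bigl(\frac nm\Bigr)^{\kappa}\Bigl(1+O\Bigl(m^{-\delta}+\frac1{|E-E'|m^\sigma}\Bigr)\Bigr).
\end{equation}
The constants depend neither on $n_1$ nor on the initial entries, and $w_m$ may be replaced by any nonzero real vector.
\end{lemma}

\begin{proof}
We decrease $\delta$ when necessary. Put $\xi_n=e^{ik_n}\zeta_{n-1}$. The map $w_n\mapsto\zeta_n$ has determinant $1$, so
\[
\zeta_n=U_n\xi_n+V_n\bar\xi_n,\qquad|U_n|^2-|V_n|^2=1 .
\]
The coefficients are smooth functions of
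\[
x=n^{-1/2}X(n),\quad y=n^{-1/2}Y(n),\quad r=\ta(n)/\ta(n-1),\quad k_n,\quad k_{n-1}.
\]
When $r=1$ and $k_n=k_{n-1}=k$, \eqref{step} gives
\[
U_n=1-\frac{x+2y\cos k}{2i\sin k}+O(x^2+y^2),\qquad
V_n=\frac{x+2ye^{-ik}}{2i\sin k}+O(x^2+y^2).
\]
We have $r=1+\eta/n+O(n^{-2})$. In case (S), $k_n=k$ is constant. In case (G), $k_n=k+O(n^{-\eta/2})$ with $k=\pi/2$, and $k_n-k_{n-1}=O(n^{-1-\eta/2})$. By Taylor's formula and (i), (ii), the means and second moments of $U_n-1$ and $V_n$ are $O(1/n)$. Moreover, $\gamma_n=\bar U_nV_n$ satisfies, up to errors $O(n^{-1-\delta})$,
\begin{equation}\label{cov}
\bbE\gamma_n=\frac{g}n,\quad
\bbE\gamma_n\gamma_n'=-\frac{v+4v'e^{-i(k+k')}}{4n\sin k\sin k'},\quad
\bbE\gamma_n\bar\gamma_n'=\frac{v+4v'e^{-i(k-k')}}{4n\sin k\sin k'},
\end{equation}
with $g$ bounded and independent of $n$. For $E=E'$ the last expression is $\Lambda(E)/n$. In case (G) the middle one vanishes.

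Let $Z_n=\bar\xi_n/\xi_n$, which depends only on the entries up to $n-1$. Then
\[
\frac{\rho_n}{\rho_{n-1}}=1+2|V_n|^2+2\re(\gamma_nZ_n),\qquad
Z_{n+1}=e^{-2ik_{n+1}}Z_n\frac{\overline{U_n+V_nZ_n}}{U_n+V_nZ_n},
\]
and hence
\begin{multline*}
(\rho_n/\rho_{n-1})^\alpha=1+2\alpha\re(\gamma_nZ_n)+\alpha(\alpha+1)|\gamma_n|^2\\
+\alpha(\alpha-1)\re(\gamma_n^2Z_n^2)+O(|\gamma_n|^3).
\end{multline*}
Let $\Pi_n$ be the random variable averaged in \eqref{two}. Let $\Theta$ range over the monomials $Z,Z',Z\bar Z'$, and in case (S) also over $Z^2,Z'^2,ZZ'$. Put $F_n=\bbE_m\Pi_n$ and $H_n^\Theta=\bbE_m(\Pi_n\Theta_{n+1})$, so that $|H^\Theta_n|\le F_n$. Averaging over the $n$-th entries gives
\begin{align*}
F_n&=\Bigl(1+\frac\kappa n+O(n^{-1-\delta})\Bigr)F_{n-1}+\frac1n\re\sum_\Theta g_\Theta H^\Theta_{n-1},\\
H_n^\Theta&=e^{i\omega_n^\Theta}H^\Theta_{n-1}+O(F_{n-1}/n).
\end{align*}
Here the $g_\Theta$ are bounded and independent of $n$, and $e^{i\omega^\Theta_n}$ is the value of $\Theta$ at $Z=e^{-2ik_{n+1}}$, $Z'=e^{-2ik'_{n+1}}$.

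For $\Theta=Z\bar Z'$ we have $|1-e^{i\omega_n}|\asymp|E-E'|n^{-\eta}$ and $\omega_{n+1}-\omega_n=O(|E-E'|n^{-1-\eta})$. For the other monomials, $|1-e^{i\omega_n}|$ is bounded below and $\omega_{n+1}-\omega_n=O(1/n)$. Thus $c_n^\Theta=g_\Theta/(n(1-e^{i\omega_n^\Theta}))$ satisfies
\[
|c^\Theta_n|+n|c^\Theta_{n+1}-c^\Theta_n|\le C\epsilon_n,\qquad\epsilon_n=\frac1n+\frac1{|E-E'|n^\sigma}.
\]
Set $\tilde F_n=F_n+\re\sum_\Theta c^\Theta_{n+1}H_n^\Theta=(1+O(\epsilon_n))F_n$. In $\tilde F_n-\tilde F_{n-1}$ the terms $g_\Theta H_{n-1}^\Theta/n$ cancel, and we are left with
\[
\tilde F_n=\Bigl(1+\frac\kappa n+O\bigl(n^{-1-\delta}+\epsilon_n/n\bigr)\Bigr)\tilde F_{n-1}.
\]
Iterating from $F_m=1$ proves \eqref{two}. If $\alpha'=0$, no monomial containing $Z'$ occurs, and we get \eqref{one}.
\end{proof}

We shall use the quantities
\[
K_n=\sum_{x\le n}u_x^2,\qquad N_n=\sum_{n<x\le2n}u_x^2 .
\]
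Since $cn^{-\eta}\sum_{n<x<2n}\rho_x\le N_n\le Cn^{-\eta}\sum_{n\le x<2n}\rho_x$, Jensen's inequality and \eqref{one} give, for $n$-admissible $E$ and $n\ge\max(m_0,n_1)$,
\begin{equation}\label{block}
\bbE_n\Bigl(\frac{N_n}{n^\sigma\rho_n}\Bigr)^{\pm2}\le C .
\end{equation}

Let $J^{(n)}$ be obtained from $J$ by setting $a(x)=\ta(n)$ and $b(x)=0$ for $x>n$, and let $\mu_n$ be its spectral measure. The polynomials $u_1,\dots,u_{n+1}$ are orthonormal for $\mu_n$ as well. The Weyl function of the constant tail is $\mathfrak m=-e^{-ik_n}/\ta(n)$. So on $|E|<2\ta(n)$ we have the standard formula
\begin{equation}\label{carmona}
d\mu_n(E)=\frac{\im\mathfrak m\,dE}{\pi|u_{n+1}+\mathfrak m\,a(n)u_n|^2}=\frac{dE}{\pi\rho_n(E)} .
\end{equation}
Since $J^{(n)}\to J$ on a core, $\mu_n\to\mu$ weakly. If $F(\omega,E)$ is bounded, continuous in $E$, and supported on $m$-admissible energies for some fixed $m$, bounded convergence gives
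\begin{equation}\label{tilt}
\bbE\int F\,d\mu=\lim_{L\to\infty}\int\bbE\,\frac{F}{\pi\rho_L}\,dE .
\end{equation}
The same holds for two energies and $\mu\otimes\mu$.

We can now prove the upper bound. Let $D_n=\sup_t\sum_{n<x\le2n}|\psi_t(x)|^2$.

\begin{proposition}\label{upper}
Let $\Lambda>\sigma$ and $\sigma/(2\Lambda)<s<1$. In the original model, for every $\eps>0$ and all dyadic $n$,
\[
\bbE D_n^s\le C_\eps\,n^{(1-s)(\sigma-s\Lambda)+\eps}.
\]
\end{proposition}

\begin{proof}
Let $n_0\asymp n^\eps$ be dyadic, and consider a truncated model with $n_1=n_0$. In case (S) let $\chi=|f|$. In case (G) let $\chi$ be continuous, with values in $[0,1]$, equal to $1$ for $|E|\le\frac12n_0^{\eta/2}$ and to $0$ for $|E|\ge n_0^{\eta/2}$. Put
\[
\tilde D_n=\sup_\phi\Bigl(\int\chi|\hat\phi|\,d\mu\Bigr)^2,
\]
where $\phi$ runs over unit vectors supported in $(n,2n]$. In case (S), $D_n\le\tilde D_n$. In case (G), $D_n\le2\tilde D_n+2\mu(|E|>\frac12n_0^{\eta/2})$. The last term has mean $O(n^{-\infty})$ in the original model, because $\bbE\|J^q\delta_1\|^2<\infty$ for all $q$. Also, $D_n$ is bounded and $\bbP(\Omega(n_0)^c)=O(n^{-\infty})$. So it suffices to show, uniformly in the initial entries, that
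\begin{equation}\label{goal}
\bbE\tilde D_n^s\le Cn_0^C\,n^{\varphi(1-s)},\qquad\varphi(\alpha)=\sigma\alpha-\Lambda\alpha(1-\alpha).
\end{equation}

Within this proof, redefine $N_{n_0/2}$ to be $K_{n_0}$. For dyadic $n_0/2\le x\le y$ with $y\ge n_0$, and for $\alpha,\alpha'\ge0$ with $\alpha+\alpha'\le1$, we claim that
\begin{equation}\label{twoscale}
\bbE\int\chi^{2s}N_x^\alpha N_y^{\alpha'}\,d\mu\le Cn_0^C\,x^{\varphi(\alpha+\alpha')}(y/x)^{\varphi(\alpha')} .
\end{equation}
To see this, use \eqref{tilt} and condition successively at $2y,y,2x,x,n_0$, omitting the steps that are vacuous. By \eqref{one}, the first step replaces $\rho_L^{-1}$ by $C\rho_{2y}^{-1}$. By \eqref{block} and the Cauchy--Schwarz inequality, the second replaces $N_y^{\alpha'}\rho_{2y}^{-1}$ by $Cy^{\sigma\alpha'}\rho_y^{\alpha'-1}$. The third contributes at most $C(y/x)^{-\Lambda\alpha'(1-\alpha')}$, since $\Lambda(E)\ge\Lambda$. The last two steps are similar. We are left with the integral of $\chi^{2s}\rho_{n_0}^{\alpha+\alpha'-1}$, or of $\chi^{2s}K_{n_0}^\alpha\rho_{n_0}^{\alpha'-1}$ if $x=n_0/2$. Both are at most
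\[
\int\chi^{2s}\,\frac{1+K_{n_0}+\rho_{n_0}}{\rho_{n_0}}\,dE\le Cn_0,
\]
by \eqref{carmona} and $\int K_{n_0}\,d\mu_{n_0}=n_0$. This proves \eqref{twoscale}.

Suppose first that $s\ge\frac12$. Since $|\hat\phi|^2\le N_n$ and $\int|\hat\phi|^2d\mu=1$, H\"older's inequality gives
\[
\int\chi|\hat\phi|\,d\mu\le\int\chi N_n^{\frac{1-s}{2s}}|\hat\phi|^{\frac{2s-1}s}d\mu
\le\Bigl(\int\chi^{2s}N_n^{1-s}d\mu\Bigr)^{\frac1{2s}},
\]
and \eqref{goal} follows from \eqref{twoscale}.

Now let $s<\frac12$. Then $\varphi(1-2s)=(1-2s)(\sigma-2s\Lambda)<0$. By \eqref{twoscale}, almost surely $K_\infty<\infty$ for $\mu$-almost every $E$ with $\chi(E)>0$. So $\mu$ is pure point on that set, with masses $1/K_\infty(E)$. As $2s<1$,
\[
\tilde D_n^s\le\Bigl(\sum_E\frac{\chi N_n^{1/2}}{K_\infty}\Bigr)^{2s}
\le\int\chi^{2s}N_n^sK_\infty^{1-2s}d\mu
\le\sum_{m}\int\chi^{2s}N_n^sN_m^{1-2s}d\mu,
\]
where $m\ge n_0/2$ is dyadic. Note that $\varphi(1-s)-\varphi(s)=\sigma(1-2s)$. By \eqref{twoscale}, the mean of the $m$-th term is at most $Cn_0^Cn^{\varphi(1-s)}$ times $(m/n)^{\sigma(1-2s)}$ if $m\le n$, and times $(m/n)^{\varphi(1-2s)}$ if $m>n$. Summing over $m$ gives \eqref{goal}.
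\end{proof}

We turn to the lower bound. From now on energies lie in a fixed compact set, contained in $\supp f$ in case (S). Constants may depend on this set and on the truncated model. The matrices $S_n$ are then uniformly bounded, and Lemma \ref{moments} gives, for all $1\le y\le x$ and all $\alpha$ and $q>0$,
\begin{equation}\label{all}
\bbE_y\Bigl(\frac{|w_x|}{|w_y|}\Bigr)^{2\alpha}\asymp\Bigl(\frac xy\Bigr)^{\Lambda(E)\alpha(\alpha+1)},\qquad
\bbE_y\|T(x,y)\|^q\le C_q\ \text{ if }x\le2y .
\end{equation}

A small value of $\rho_n$ may come from an eigenfunction localized far to the left of $n$. Such values say little about transport, and the next definition excludes them.

\begin{definition}
A real energy is \emph{$(n,\theta)$-regular} if
\begin{enumerate}
\item[(a)] $\|T(x,y)\|\le n^\theta$ whenever $1\le y\le x\le\min(2y,n)$;
\item[(b)] $y^\sigma|w_y|^2\le n^\theta x^\sigma|w_x|^2$ for all dyadic $y\le x\le n$.
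\end{enumerate}
\end{definition}

Together, (a) and (b) imply
\begin{equation}\label{mono}
y^\sigma|w_y|^2\le2n^{5\theta}x^\sigma|w_x|^2\qquad\text{for all }1\le y\le x\le n .
\end{equation}

\begin{lemma}\label{stable}
Fix $\theta>0$ and let $n$ be large. If $E$ is $(n,\theta)$-regular, $1\le m\le n$, and $z\in\mathbb C$ satisfies $|z-E|\le n^{-8\theta}m^{-\sigma}$, then
\[
|w_x(z)-w_x(E)|\le2n^{-\theta}|w_x(E)|\qquad(0\le x\le m).
\]
\end{lemma}

\begin{proof}
Quantities without an argument are evaluated at $E$. Given $1\le y<x\le n$, choose $y=l_0<\dots<l_j=x$ with $l_{i+1}\le2l_i$ and $j=O(\log n)$. At each site $l$, use the positively oriented orthonormal basis whose first vector is $w_l/|w_l|$. In these bases $T(l_{i+1},l_i)$ is upper triangular. Its diagonal entries are $|w_{l_{i+1}}|/|w_{l_i}|$ and the reciprocal, and its corner entry has modulus at most $n^\theta$. Multiplying these matrices and using \eqref{mono}, we find
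\[
\|T(x,y)\|\le(2+jn^\theta)\frac{|w_x||w_y|}{\min_{y\le l\le x}|w_l|^2}
\le Cn^{6\theta}\log n\,\Bigl(\frac xy\Bigr)^\sigma\frac{|w_x|}{|w_y|}.
\]
Next, $\|S_y(z)-S_y(E)\|\le C|z-E|y^{-\eta}$, and
\[
w_x(z)-w_x=\sum_{y=1}^xT(x,y)\bigl(S_y(z)-S_y(E)\bigr)w_{y-1}(z).
\]
Since $\sigma+\eta=1$, the relative errors $e_x=|w_x(z)-w_x|/|w_x|$ satisfy
\[
e_x\le Cn^{6\theta}(\log n)\,x^\sigma|z-E|\sum_{y=1}^x\frac{1+e_{y-1}}y\le n^{-\theta}\bigl(1+\max_{y<x}e_y\bigr).
\]
As $e_0=0$, the claim follows by induction.
\end{proof}

Fix $E_*$ with $f(E_*)\ne0$, and put $\Lambda_*=\Lambda(E_*)$. Let $\Delta_0$ be a compact interval, with $E_*$ in its interior, on which $f$ does not vanish. The following proposition is deterministic.

\begin{proposition}\label{dyn}
Let $0<\eps<1$, and let $\theta>0$ be small enough in terms of $\eps$. Let $\calG\subset\Delta_0$ be a measurable set of $(n,\theta)$-regular energies on which $\rho_n\le n^{\Lambda_*+1}$. Then, for large $n$ and every $t\in[n^{\sigma-2\theta},n^{\sigma-\theta}]$,
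\[
P(t,n^{1-\eps})\ge c\,n^{-2\eps}\int_{\calG}\frac{dE}{\rho_n(E)}-O(n^{-\infty}).
\]
\end{proposition}

\begin{proof}
Choose an integer $d\ge(\Lambda_*+3)/(\eps\sigma)$ and let $\theta\le\eps/(11d)$. Put $m=n^{1-\eps}$ and
\[
Q(z)=\sum_{x\le m}\psi_t(x)u_x(z),\qquad g(E)=f(E)e^{-itE}-Q(E).
\]
By Proposition \ref{ballistic}(b) and the Fourier representation of $f$ in case (S), $e^{-itJ^{(n)}}f(J^{(n)})\delta_1$ differs from $\psi_t$ by $O(n^{-\infty})$ in norm. The spectral theorem for $J^{(n)}$ therefore gives
\begin{equation}\label{approx}
\int|g|^2d\mu_n\le2P(t,m)+O(n^{-\infty}).
\end{equation}

Let $h=n^{-\sigma-9\theta}$, and write $\nabla g(E)=g(E+h)-g(E)$. Fix $E\in\calG$. By \eqref{mono} and Lemma \ref{stable}, $|Q|\le n^{\Lambda_*+2}$ on the disc of radius $n^{-8\theta}m^{-\sigma}$ about $E$. This radius exceeds $n^{\eps\sigma}h$, so Cauchy's estimate yields
\[
|\nabla^dQ(E)|\le Cn^{\Lambda_*+2-\eps\sigma d}\le C/n .
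\]
On the other hand, $n^{-11\theta}\le ht\le n^{-10\theta}$. Hence the $d$-th derivative of $f(\cdot)e^{-it\,\cdot}$ equals $(-it)^de^{-itE}(f(E)+o(1))$ throughout $[E,E+dh]$. Its $d$-th difference thus has modulus at least $c(ht)^d\ge cn^{-\eps}$. It follows that $|\nabla^dg(E)|\ge cn^{-\eps}$.

By Lemma \ref{stable} with $m=n$, we have $\rho_n(E+jh)\le C\rho_n(E)$ for $0\le j\le d$. So
\[
\frac{c\,n^{-2\eps}}{\rho_n(E)}\le\sum_{j=0}^d\frac{|g(E+jh)|^2}{\rho_n(E+jh)} .
\]
Integrate over $\calG$ and use \eqref{carmona} and \eqref{approx}.
\end{proof}

It remains to find enough regular energies.

\begin{proposition}\label{mass}
Let $0<\theta<1$ and $0<s<\min\bigl(1,\frac{\sigma+\Lambda_*}{2\Lambda_*}\bigr)$. Let $\calG_n$ be the set of $(n,\theta)$-regular $E\in\Delta_0$ with $\rho_n\le n^{\Lambda_*(1-2s)+\theta}$, and put $I_n=\int_{\calG_n}\rho_n^{-1}dE$. Then, for large dyadic $n$,
\[
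\bbE I_n\ge n^{-\Lambda_*(1-s)^2-2\theta}.
\]
If also $s<\sqrt{\sigma/\Lambda_*}$, then almost surely $I_n\ge n^{-\Lambda_*(1-s)^2-2\theta}$ for all large dyadic $n$.
\end{proposition}

\begin{proof}
Write $\kappa(\alpha)=\Lambda_*\alpha(\alpha+1)$. Let $n_0=\lceil n^{\eps}\rceil$, where the small number $\eps$ is chosen in Step 3, and let $\Delta=[E_*,E_*+n_0^{-\sigma/2}]$. For energies in $\Delta$ and sites up to $n$, we may replace $\Lambda(E)$ by $\Lambda_*$ in \eqref{one}, \eqref{two} and \eqref{all}. The cost is a factor $1+O(|\Delta|\log n)$.

\emph{Step 1: the other energies contribute little.} We show that, for some $c_1>0$ independent of $\eps$,
\begin{equation}\label{bad}
\bbE\int_{\Delta\setminus\calG_n}\rho_n^{-s}dE\le C|\Delta|\,n^{\kappa(-s)-c_1}.
\end{equation}
By \eqref{all}, condition (a) fails at a given energy with probability $O(n^{-\infty})$. By the Cauchy--Schwarz inequality, its failure contributes $O(n^{-\infty})$.

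Choose $\alpha>0$ with $\Lambda_*\alpha\le\min(\theta/2,\ \sigma+\Lambda_*(1-2s))$. For dyadic $y\le x\le n$, successive conditioning gives
\[
\bbE\Bigl[\rho_n^{-s}\Bigl(\frac{y^\sigma|w_y|^2}{x^\sigma|w_x|^2}\Bigr)^\alpha\Bigr]
\le Cn^{\kappa(-s)}\Bigl(\frac xy\Bigr)^{\kappa(-s-\alpha)-\kappa(-s)-\sigma\alpha}.
\]
The last exponent equals $-\alpha(\sigma+\Lambda_*(1-2s)-\Lambda_*\alpha)$, which is not positive. Thus the failure of (b) contributes at most $C|\Delta|(\log n)^2n^{\kappa(-s)-\alpha\theta}$. Finally,
\[
\bbE\bigl[\rho_n^{-s};\ \rho_n>n^{\Lambda_*(1-2s)+\theta}\bigr]
\le Cn^{\kappa(\alpha-s)-\alpha\Lambda_*(1-2s)-\alpha\theta}\le Cn^{\kappa(-s)-\alpha\theta/2}.
\]
This proves \eqref{bad}.

\emph{Step 2: concentration.} Suppose that $s<s'<\sqrt{\sigma/\Lambda_*}$. We show that, outside an event whose probability is at most a negative power of $n$,
\begin{equation}\label{conc}
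\int_\Delta\rho_n^{-s}dE\ge\tfrac14|\Delta|\,n_0^{-2\Lambda_*-1}n^{\kappa(-s)}.
\end{equation}
Let $\Delta'=\{E\in\Delta:\rho_{n_0}\le n_0^{2\Lambda_*+1}\}$. For $m\ge n_0$, put
\[
W_m(E)=1_{\Delta'}(E)\Bigl(\frac{\rho_m}{\rho_{n_0}}\Bigr)^{-s}\Bigl(\frac m{n_0}\Bigr)^{-\kappa(-s)},\qquad\mathcal Z_m=\int W_m\,dE .
\]
Since $\bbE\rho_{n_0}\le Cn_0^{2\Lambda_*}$, we have $\mathcal Z_{n_0}=|\Delta'|\ge|\Delta|/2$ with probability $1-O(1/n_0)$.

Let $r=s'/s$, and let $\gamma>0$ be small in terms of $\eps$. By \eqref{one} and Markov's inequality, for each $m\in[n_0,n]$ we have, with probability $1-O(n^{-\gamma})$,
\begin{equation}\label{Lr}
\int W_m^r\,dE\le n^\gamma|\Delta|\,(m/n_0)^{\Lambda_*s'(s'-s)} .
\end{equation}
Note that $\Lambda_*s'(s'-s)/r=\Lambda_*ss'(1-1/r)\le\sigma(1-1/r)$. So \eqref{Lr} and H\"older's inequality imply that, for every interval $I$ of length $2n^\gamma m^{-\sigma}$,
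\begin{equation}\label{spread}
\int_IW_m\,dE\le2n^{\gamma}|\Delta|\Bigl(\frac{n_0^{-\sigma}}{|\Delta|}\Bigr)^{1-1/r}\le n^{-\gamma}|\Delta| .
\end{equation}

Let $m\le m'\le n$. By \eqref{one}, $\bbE_m\mathcal Z_{m'}=(1+O(n^{-\gamma}))\mathcal Z_m$. To bound $\bbE_m\mathcal Z_{m'}^2$, use \eqref{two} for the pairs with $|E-E'|\ge n^\gamma m^{-\sigma}$. For the remaining pairs, use the Cauchy--Schwarz inequality, \eqref{one} with $\alpha=-2s$, and \eqref{spread}. On the event \eqref{Lr}, the conditional variance of $\mathcal Z_{m'}$ is therefore at most
\[
Cn^{-\gamma}\mathcal Z_m^2+C(m'/m)^{2\Lambda_*s^2}n^{-\gamma}|\Delta|\,\mathcal Z_m .
\]
Fix an integer $L\ge4\Lambda_*/\gamma$, and pass from $n_0$ to $n$ in $L$ steps $m\to m'$, each with $m'/m\le2n^{1/L}$. Suppose that \eqref{Lr} holds and $\mathcal Z_m\ge|\Delta|/4$. By Chebyshev's inequality, $\mathcal Z_{m'}\ge(1-\frac1{2L})\mathcal Z_m$ with conditional probability $1-O(n^{-\gamma/2})$. Since $(1-\frac1{2L})^L\ge\frac12$, induction over the steps shows that $\mathcal Z_n\ge|\Delta|/4$ with probability $1-O(n^{-\gamma/2})$. This implies \eqref{conc}.

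\emph{Step 3: conclusion.} By the definition of $\calG_n$,
\[
I_n\ge n^{-(1-s)\Lambda_*(1-2s)-\theta}\int_{\calG_n\cap\Delta}\rho_n^{-s}dE,
\]
and $\kappa(-s)-(1-s)\Lambda_*(1-2s)=-\Lambda_*(1-s)^2$. Choose $\eps$ so that $(2\Lambda_*+2)\eps<\min(\theta,c_1/2)$. The first claim follows from \eqref{bad} and $\bbE\int_\Delta\rho_n^{-s}dE\asymp|\Delta|n^{\kappa(-s)}$. The second follows from \eqref{conc}, from \eqref{bad} with Markov's inequality, and from the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorems \ref{quenched} and \ref{annealed}]
\emph{Upper bounds.} We work in the original model. Suppose that $\Lambda>\sigma$. For $s=\sqrt{\sigma/\Lambda}$ we have $(1-s)(\sigma-s\Lambda)=-sp_c$. By Proposition \ref{upper} and the Borel--Cantelli lemma, almost surely $D_n\le n^{-p_c+o(1)}$ along dyadic $n$. For $s=(\sigma+\Lambda)/(2\Lambda)$ we have $(1-s)(\sigma-s\Lambda)=-p_a$, so $\bbE D_n\le C\,\bbE D_n^s\le n^{-p_a+o(1)}$. Both bounds are trivial if $\Lambda\le\sigma$.

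These bounds give the upper bound in \eqref{tail} and the two statements about $\sup_tM_p$. Moreover,
\[
M_p(t)\le C+\sum_{\text{dyadic }n\le t^{(1+\eps)/\sigma}}(2n)^pD_n+t^{-(1+\eps)q/\sigma}M_{p+q}(t).
\]
By (i), $\sup_n|a(n)|n^{-\eta}$ has finite moments of all orders. So by Proposition \ref{ballistic}(a), for large $q$ the last term is bounded for $t\ge1$, almost surely and in mean. This gives the upper bounds on both transport exponents.

\emph{Lower bounds.} Fix $\eps$, and then $\theta\le\eps$ as in Proposition \ref{dyn}. Every large $t$ lies in $[n^{\sigma-2\theta},n^{\sigma-\theta}]$ for some dyadic $n$, and then $n\ge t^{1/\sigma}$. Let $s<\min(1,\sqrt{\sigma/\Lambda_*})$. This is allowed in Proposition \ref{mass}, because $\sqrt{\sigma/\Lambda_*}\le(\sigma+\Lambda_*)/(2\Lambda_*)$. Propositions \ref{dyn} and \ref{mass} show that, almost surely, for all large dyadic $n$ and all such $t$,
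\begin{equation}\label{low}
P(t,n^{1-\eps})\ge n^{-\Lambda_*(1-s)^2-5\eps}.
\end{equation}
In particular $\psi_0\ne0$. Also $M_p(t)\ge\max\bigl(\|\psi_0\|^2,\ n^{p(1-\eps)}P(t,n^{1-\eps})\bigr)$. Now let $\eps\downarrow0$, $s\uparrow\min(1,\sqrt{\sigma/\Lambda_*})$ and $\Lambda_*\to\Lambda$ along sequences. Then $\Lambda_*(1-s)^2\to p_c$, which proves \eqref{main} and \eqref{tail}.

In every truncated model, \eqref{low} holds for $\bbE P(t,n^{1-\eps})$ whenever $s<\min(1,\frac{\sigma+\Lambda_*}{2\Lambda_*})$. By Fatou's lemma it holds in the original model with $6\eps$ in place of $5\eps$. As $s$ increases to this bound and $\Lambda_*\to\Lambda$, we get $\Lambda_*(1-s)^2\to p_a$. This completes the proof of Theorem \ref{annealed}.
\end{proof}

\section{Proof of Theorem \ref{arcsine}}

We are in case (G) with $\Lambda=\sigma$, in a truncated model. Let $\bbQ$ be the joint law of $(\omega,E)$ when $E$ is sampled from $\mu$. Put $n=T^{1/\sigma}$ and $\ell=\log n$. Define $B_T\in C[0,2]$, depending on $(\omega,E)$, by
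\[
B_T\Bigl(\frac{\log x}\ell\Bigr)=\frac{\log(x^\sigma|w_x(E)|^2)}{\sqrt{2\sigma\ell}}\qquad(x\text{ dyadic})
\]
and linear interpolation. Let $B$ be a standard Brownian motion.

\begin{lemma}\label{invariance}
The following hold as $T\to\infty$.
\begin{enumerate}
\item The law of $B_T$ under $\mu$ converges weakly, in probability, to that of $B$.
\item $\ell^{-1/2}\max_x|\log N_x-\log(x^\sigma|w_x|^2)|\to0$ in $\bbQ$-probability, where $x\le n^2$ is dyadic.
\item For each $\theta>0$, the energy $E$ is $(n,\theta)$-regular with $\bbQ$-probability tending to one.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to work with $\chi(E)\,d\bbQ$, where $0\le\chi\le1$ is continuous and compactly supported. We have $\sigma\alpha+\Lambda\alpha(\alpha-1)=\sigma\alpha^2$. So \eqref{tilt} and \eqref{all} give, for $y\le x$ and $|\alpha|\le2$,
\[
\bbE\int\chi\Bigl(\frac{x^\sigma|w_x|^2}{y^\sigma|w_y|^2}\Bigr)^\alpha d\mu\le C(x/y)^{\sigma\alpha^2}.
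\]
Taking $\alpha=\pm(\log(x/y))^{-1/2}$ for dyadic $y<x$, we see that the fourth moment of $B_T(\tau')-B_T(\tau)$ is at most $C|\tau'-\tau|^2$. Also $B_T(0)\to0$. Hence $B_T$ is tight under $\bbQ$.

Let $0<\tau_0<\dots<\tau_j\le2$, choose dyadic $x_i\asymp n^{\tau_i}$, and for real $\alpha_i$ put
\[
F=\prod_{i=1}^j\Bigl(\frac{x_i^\sigma\rho_{x_i}}{x_{i-1}^\sigma\rho_{x_{i-1}}}\Bigr)^{\alpha_i/\sqrt{2\sigma\ell}},\qquad
\bar F=\exp\Bigl(\frac12\sum_i\alpha_i^2(\tau_i-\tau_{i-1})\Bigr).
\]
Use \eqref{tilt}, and apply \eqref{one} successively down to the site $x_0$. This gives $\bbE\int\chi F\,d\mu=(\bar F+o(1))\,\bbE\int\chi\,d\mu_{x_0}$. So the Laplace transforms of the increments converge, and $B_T\Rightarrow B$ under $\bbQ$.

By \eqref{tilt}, \eqref{block}, \eqref{all} and the conditional Cauchy--Schwarz inequality, the variables $(N_x/(x^\sigma|w_x|^2))^{\pm1}$ have bounded integrals against $\chi\,d\bbQ$ for large $x$. The same is true of $\|T(x,y)\|^q$ for $y\le x\le2y$ and every $q$. Union bounds now give (2) and condition (a) of regularity. Condition (b) follows from the tightness of $B_T$. This proves (3).

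Since $\max_{[0,1]}B>0$ almost surely, (2) implies that $K_\infty=\infty$ $\bbQ$-almost everywhere. Thus $\mu$ almost surely has no atoms.

Given tightness, (1) follows once we show that $\int\chi(F-\bar F)\,d\mu\to0$ in $L^2(\bbP)$. Write the square of this integral as a double integral. With a continuous cutoff, split it into a part where $|E-E'|\ge d$ and a part where $|E-E'|\le2d$. For fixed $d>0$, the mean of the first part tends to zero: expand $(F-\bar F)(F'-\bar F)$ and treat each term as above, using \eqref{two}. The second part is at most
\[
\sup_E\mu([E-2d,E+2d])\int\chi(F-\bar F)^2d\mu .
\]
The last integral is bounded in $L^2(\bbP)$ uniformly in $T$, by the Laplace transform computation for $F^4$. The supremum tends to zero in $L^2(\bbP)$ as $d\to0$, because $\mu$ has no atoms. This proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{arcsine}]
Put $m=n^\tau$ and $G_z=(J-z)^{-1}\delta_1$. By Plancherel's theorem, $\nu_T(x)=(\pi T)^{-1}\int|G_{y+i/T}(x)|^2dy$. Since $\|G_z\|^2=\int|E-z|^{-2}d\mu(E)$, this can be rewritten as
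\begin{equation}\label{ratio}
\sum_{x\le m}\nu_T(x)=\int d\mu(E)\int\frac{d\xi}{\pi(1+\xi^2)}\,\frac{\|1_{[1,m]}G_z\|^2}{\|G_z\|^2},\qquad z=E+\frac{\xi+i}T .
\end{equation}
Up to an arbitrarily small error, we may keep $E$ and $\xi$ bounded. Fix $0<\eps<1-\tau$ and put $n_\pm=n^{1\pm\eps}$. Let $W\supset W'$ be the intervals centered at $E$ with radii $T^{-1+\eps/2}$ and $T^{-1-\eps/2}$. By Lemma \ref{invariance} and $\int u_x^2\,d\mu=1$, we may discard a set of $\bbQ$-measure $o(1)$ and assume that
\[
E\text{ is }(n,\sigma\eps/16)\text{-regular},\qquad K_{n_+}\le T^{\eps/2},\qquad\sum_xx^{-2}u_x(E)^2\le T .
\]
Here and below, $K_x=K_x(E)$.

We first show that
\begin{equation}\label{MS}
\frac{1-o(1)}{K_{n_+}}\le\mu(W')\le\mu(W)\le\frac{1+o(1)}{K_{n_-}} .
\end{equation}
For $x\le n_-$, let $\phi_x=1_{[1,x]}u(E)$. By Lemma \ref{stable}, uniformly for $E'\in W$,
\begin{equation}\label{flat}
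\|1_{[1,x]}u(E')-\phi_x\|=o(K_x^{1/2}),\qquad\hat\phi_x(E')=(1+o(1))K_x .
\end{equation}
Since $\int|\hat\phi_x|^2d\mu=K_x$, the choice $x=n_-$ gives the upper bound in \eqref{MS}. For the lower bound, let $0\le g\le1$ be a fixed smooth bump function, rescaled so that it is supported in $W'$ and $g(E)=1$. By Proposition \ref{ballistic}(c) and (a),
\[
1=\sum_x(g(J)\delta_1)(x)\,u_x(E)\le\mu(W')^{1/2}K_{n_+}^{1/2}+O(T^{-\infty}).
\]
The sites $x>n_+$ are negligible here because $n_+^\sigma=T^{1+\eps}$, while the width of $g$ is $T^{-1-\eps/2}$. This proves \eqref{MS}.

By \eqref{MS}, $\|G_z\|\ge cTK_{n_+}^{-1/2}\ge cT^{1-\eps/4}$. The spectral component of $G_z$ outside $W$ has norm $O(T^{1-\eps/2})$, which is therefore $o(\|G_z\|)$. We consider two situations.

\emph{Suppose that $K_mK_{n_+}\le K_{n_-}^2/\ell$.} By \eqref{flat} and \eqref{MS},
\[
\|1_{[1,m]}1_W(J)G_z\|=\Bigl\|\int_W\frac{1_{[1,m]}u(E')}{E'-z}\,d\mu(E')\Bigr\|
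\le\frac{CTK_m^{1/2}}{K_{n_-}}=o(\|G_z\|).
\]
So the ratio in \eqref{ratio} is $o(1)$.

\emph{Suppose that $K_{n_+}\le(1+1/\ell)K_m$.} Then $\mu(W)$ and $\mu(W')$ both equal $(1+o(1))/K_m$. Together with \eqref{flat}, this gives
\[
\|G_z\|^2=\frac{1+o(1)}{|E-z|^2K_m},\qquad(\phi_m,G_z)=\frac{1+o(1)}{E-z}.
\]
Hence $|(\phi_m,G_z)|=(1-o(1))\|\phi_m\|\|G_z\|$. As $\phi_m$ is supported in $[1,m]$, the ratio in \eqref{ratio} is $1-o(1)$.

Each of $K_m$, $K_{n_\pm}$ and $K_{n_+}-K_m$ is a sum over $O(\ell)$ dyadic blocks. By Lemma \ref{invariance}, its logarithm divided by $\sqrt{2\sigma\ell}$ equals the maximum of $B_T$ over the corresponding interval, up to an error that tends to zero in $\bbQ$-probability. Write $B^*(r)=\max_{[0,r]}B$. By Lemma \ref{invariance}(1), up to errors that tend to zero in probability, the two situations have $\mu$-measure at least
\[
\bbP\bigl(B^*(\tau)+B^*(1+\eps)<2B^*(1-\eps)\bigr)\quad\text{and}\quad
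\bbP\Bigl(\max_{[\tau,1+\eps]}B<B^*(\tau)\Bigr),
\]
respectively. Let $\tau^*$ be the almost surely unique point at which $B$ attains its maximum over $[0,1]$. As $\eps\to0$, these two probabilities tend to $\bbP(\tau^*>\tau)$ and $\bbP(\tau^*<\tau)$, whose sum is one. So \eqref{ratio} converges in probability to $\bbP(\tau^*<\tau)$. By L\'evy's arcsine law, this equals $\frac2\pi\arcsin\sqrt\tau$.
\end{proof}

\appendix
\section{Propagation Estimates for Jacobi Matrices with Unbounded Parameters}

The following deterministic facts adapt the ballistic bound of Radin and Simon \cite{RS}.

\begin{proposition}\label{ballistic}
Suppose that $|a(x)|\le Ax^\eta$, where $0\le\eta<1$, and let $\sigma=1-\eta$. Let $g(E)=\int e^{-itE}\,d\varrho(t)$, where $\varrho$ is a complex measure with all absolute moments finite.
\begin{enumerate}
\item[(a)] For every $p>0$,
\[
\Bigl(\sum_xx^p|(g(J)\delta_1)(x)|^2\Bigr)^{1/2}\le C_p\int(1+A|t|)^{p/(2\sigma)}\,d|\varrho|(t).
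\]
\item[(b)] If also $|b(x)|\le Ax^\eta$, then for every $q>0$,
\[
\|g(J)\delta_1-g(J^{(n)})\delta_1\|\le C_{q,A}\,n^{-q}\int(1+|t|)^{1+(q+1)/\sigma}\,d|\varrho|(t).
\]
\item[(c)] If, in addition, $E$ is real and $u_x(E)$ is polynomially bounded, then
\[
\sum_x(g(J)\delta_1)(x)\,u_x(E)=g(E).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By integration against $\varrho$, it suffices to treat $g(E)=e^{-itE}$. Write $\phi_t=e^{-itJ}\delta_1$.

(a) By H\"older's inequality we may assume that $p\ge1$. Let $h(x)=\min(x,L)^p$ and $F(t)=\sum_xh(x)|\phi_t(x)|^2$. Since $h$ is eventually constant, $F$ is differentiable, and
\begin{align*}
|F'|&\le2\sum_x|a(x)|\,\bigl(h(x+1)-h(x)\bigr)|\phi_t(x)\phi_t(x+1)|\\
&\le C_pA\sum_xh(x)^{1-\sigma/p}|\phi_t(x)|^2\le C_pAF^{1-\sigma/p}.
\end{align*}
Integrate from $F(0)=1$ and let $L\to\infty$.

(b) The matrix $J-J^{(n)}$ is tridiagonal and supported on the sites $x>n$, and its entries are $O(x)$. By (a), $\|(J-J^{(n)})\phi_t\|\le Cn^{-q}(1+|t|)^{(q+1)/\sigma}$. Duhamel's formula gives the claim.

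(c) By (a), the series $\Phi(t)=\sum_x\phi_t(x)u_x(E)$ may be differentiated term by term and summed by parts. This gives $i\Phi'=E\Phi$, and $\Phi(0)=1$.
\end{proof}

\end{document}
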